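\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of K\"ahler rigidity for BTP metrics]
{A short proof of K\"ahler rigidity for Bismut-torsion-parallel metrics
of constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Wang, and independently Q.~Wang and F.~Zheng, proved that a balanced
Hermitian metric with parallel Bismut torsion and nonzero constant Chern
holomorphic sectional curvature is K\"ahler. We give a one-page proof. It
does not use balancedness or the sign of the constant, and it needs no Lie
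theory beyond Engel's theorem. The same method shows that a metric with
parallel Bismut torsion on a connected manifold is K\"ahler if, at one point,
its holomorphic sectional curvature is negative, or is positive and strictly
$\frac12$-pinched. The constant $\frac12$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J,g)$ be a Hermitian manifold with Chern connection $\nabla^c$ and
Bismut connection $\nabla^b$. Let $T$ and $R^c$ be the torsion and curvature
of $\nabla^c$, and let
\[
 H(x)=R^c_{x\bar xx\bar x}/|x|^4,\qquad 0\neq x\in T^{1,0}M,
\]
be the Chern holomorphic sectional curvature. The metric is K\"ahler if and
only if $T=0$. It is \emph{Bismut torsion parallel} (BTP) if $\nabla^bT=0$,
or equivalently if the torsion of $\nabla^b$ is $\nabla^b$-parallel. We give
a short proof of the following theorem, in which $M$ need not be compact or
complete.

\begin{theorem}\label{thm:main}
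Let $(M,J,g)$ be a connected BTP manifold. Suppose that at some point $p$ the
function $H$ equals a constant $c\neq0$ on $T^{1,0}_pM\setminus\{0\}$. Then
$T=0$, so $g$ is K\"ahler.
\end{theorem}

Applied to each connected component, this contains the main theorem of
H.~Wang \cite[Theorem~1.2]{W}, which assumes that $g$ is balanced and
$H\equiv c\neq 0$. It also contains \cite[Corollary~1.3]{W}, the extension to
all BTP metrics.

\subsection*{Previous results}
Chen and Zheng \cite{CZ1} settled the constant holomorphic sectional
curvature problem for non-balanced BTP metrics and for balanced BTP
threefolds. Q.~Wang and Zheng \cite{WZ1} settled it for balanced fourfolds. We
know of two proofs of the balanced case in all dimensions. Both start from the
formula of \cite{CZ1} for the whole Bismut curvature in terms of $c$ and $T$,
and both use balancedness to compute the Bismut Ricci tensor.

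\begin{itemize}
\item H.~Wang \cite{W} regards $T_p$ as a Lie bracket. He proves solvability
by comparing trace identities along the radical and its semisimple quotient.
He then proves nilpotency using Lie's theorem, the adjoint weights and Engel's
theorem. He finishes with the curvature in a central direction.

\item Q.~Wang and Zheng \cite{WZ2} treat $c\le0$ by a short sum-of-squares
identity. This includes Chern flatness when $c=0$, a case we do not consider.
For $c>0$ they use a long case analysis, organized by the dimension of the
image of $T$ and involving eigenvalue estimates for the Bismut Ricci tensor.
\end{itemize}

Two related results have different hypotheses. Chen and Zheng \cite{CZ2} show
that a Hermitian connection with parallel torsion is torsion-free if its
\emph{own} holomorphic sectional curvature is a nonzero constant. Lin and Ren
\cite{LR} show that the torsion algebra of a compact Chern K\"ahler-like
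manifold is nilpotent, and then abelian, under a positivity assumption on $H$.

\subsection*{What is new}
The main new observation is that if the torsion algebra is not nilpotent, then
$H$ has a zero, namely any unit vector at which a nonzero polynomial
$\tr(\operatorname{ad}x)^m$ has largest modulus. This takes one paragraph and
replaces Sections~3--6 of \cite{W}. The nilpotent case then reduces to the
equation $\frac23c+\frac23c=c$. We use no formula for the whole curvature
tensor, no Ricci tensor, and no theory of solvable or semisimple Lie algebras.
Balanced and non-balanced metrics, and both signs of $c$, are treated at once.

Since the first step does not need $H$ to be constant, the method also gives a
sharp inequality, which appears to be new. Its proof, in
Section~\ref{sec:pinch}, is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pinch}
Let $(M,J,g)$ be a connected non-K\"ahler BTP manifold. At each point, either
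$H$ vanishes in some direction, or
\[
 0<\min H\le\tfrac12\max H .
\]
Equality holds for a homogeneous non-K\"ahler BTP metric on $\mathbb{CP}^3$.
\end{theorem}

\subsection*{Borrowed ideas}
The use of $T$ as a Lie bracket goes back to Ni--Zheng \cite{NZ} and Ni
\cite{Ni}. The plan of proving nilpotency and then examining a central
direction is H.~Wang's, and our Step~2 is a shorter variant of
\cite[Lemma~7.1]{W}. The vector in Step~1 is a minimal vector in the sense of
Kempf and Ness \cite{KeN}, though we use none of their theory. In \cite{CZ2},
zero-weight vectors of the holonomy are used in a similar way to produce a
direction of zero curvature.

\section{Notation and standard identities}\label{sec:facts}

Let $g$ be BTP and fix $p\in M$. On $V=T^{1,0}_pM$ put
\[
 \ip xy=g(x,\bar y),\qquad [x,y]=T(x,y),\qquad L_xy=[x,y],
\]
and let $L_x^*$ be the adjoint of $L_x$. Let $R$ be the curvature of
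$\nabla^b$, and write
\[
 R_{x\bar yu\bar v}=\ip{R(x,\bar y)u}{v},\qquad D_x=R(x,\bar x)|_V .
\]
Each $D_x$ is self-adjoint, because $\nabla^b$ is Hermitian. Each
$R(x,\bar y)$ is a derivation of the bracket, because curvature annihilates
the parallel tensor $T$.

We use the following basic facts, which hold for every BTP metric \cite{ZZ}.
The bracket satisfies the Jacobi identity, so $V$ is a complex Lie algebra and
each $L_x$ is a derivation. Moreover,
\begin{align}
 R_{x\bar yu\bar v}&=R_{u\bar vx\bar y},\label{eq:pair}\\
 R^c_{x\bar xx\bar x}&=R_{x\bar xx\bar x}+|L_x^*x|^2,\label{eq:H}\\
 R_{x\bar xy\bar y}-R_{y\bar xx\bar y}
 &=|L_x^*y|^2+|L_y^*x|^2-|[x,y]|^2-2\re\ip{L_x^*x}{L_y^*y}.\label{eq:B}
\end{align}
These are special cases of the identities on which both earlier proofs rest;
see \cite[Lemma~1]{WZ2}. For completeness, the appendix derives them from the
definition of $\nabla^b$ and the first Bianchi identity.

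\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Step 1.}
\emph{If $H$ has no zero on $V\setminus\{0\}$, then the Lie algebra $V$ is
nilpotent.}

\smallskip
Suppose $V$ is not nilpotent. By Engel's theorem some $L_v$ is not nilpotent.
So for some $m\ge1$ the homogeneous polynomial $f(v)=\tr(L_v^m)$ is not
identically zero. Let $x$ maximize $|f|$ on the unit sphere. If $D$ is a
derivation and $t\in\C$, then $e^{tD}$ is an automorphism of $V$ and therefore
preserves $f$. Hence
\[
 0<|f(x)|=|f(e^{tD}x)|\le|f(x)|\,|e^{tD}x|^m .
\]
Thus $1\le|e^{tD}x|^2=1+2\re\bigl(t\ip{Dx}{x}\bigr)+O(|t|^2)$, which forces
\[
 \ip{Dx}{x}=0\qquad\text{for every derivation }D.
\]
Taking $D=D_x$ gives $R_{x\bar xx\bar x}=0$. Taking $D=L_y$ gives
$\ip{y}{L_x^*x}=-\ip{L_yx}{x}=0$ for all $y$, so $L_x^*x=0$. Now \eqref{eq:H}
gives $H(x)=0$, a contradiction.

\medskip
\noindent\textbf{Step 2.}
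\emph{If $V$ is nilpotent and nonabelian, and $H=c$ on $V\setminus\{0\}$, then
$c=0$.}

\smallskip
Let $Z$ be the center of $V$. Take a unit vector $z$ in the last nonzero term
of the lower central series, so that $z\in Z\cap[V,V]$. Let $x\in Z^\perp$ be
a unit vector. Derivations preserve $Z$, so $R(x,\bar z)z\perp x$. Since
$L_z=0$, identities \eqref{eq:pair} and \eqref{eq:B} give
\begin{equation}\label{eq:central}
 R_{x\bar zz\bar x}=R_{z\bar xx\bar z}=0,\qquad
 R_{x\bar xz\bar z}=R_{z\bar zx\bar x}=|L_x^*z|^2 .
\end{equation}
Apply \eqref{eq:H} to $v=z+tx$, with $t\in\C$:
\[
 c\,(1+t\bar t)^2=R_{v\bar vv\bar v}+t\bar t\,|L_x^*z+tL_x^*x|^2 .
\]
Comparing the coefficients of $t\bar t$ and using \eqref{eq:central}, we get
\[
 2c=R_{z\bar zx\bar x}+R_{x\bar xz\bar z}+R_{x\bar zz\bar x}
    +R_{z\bar xx\bar z}+|L_x^*z|^2=3\ip{D_zx}{x}.
\]
The self-adjoint operator $D_z$ preserves $Z$, hence also $Z^\perp$. So it
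acts on $Z^\perp$ as the scalar $\frac23c$. Being a derivation, it acts as
$\frac43c$ on $[Z^\perp,Z^\perp]=[V,V]$, which contains $z$. But
$\ip{D_zz}{z}=c$ by \eqref{eq:H}. Hence $\frac43c=c$, and $c=0$.

\medskip
Under the hypothesis of Theorem~\ref{thm:main}, $V$ is nilpotent by Step~1,
and therefore abelian by Step~2. That is, $T_p=0$. Since $T$ is parallel and
$M$ is connected, $T=0$. \qed

\section{A supplement: proof of Theorem \ref{thm:pinch}}\label{sec:pinch}

\subsection*{The inequality}
Fix a point at which $H$ has no zero. There $V$ is nonabelian, because $T$ is
parallel and nonzero, and it is nilpotent by Step~1. Let
\[
 V=V^1\supset V^2\supset\dots\supset V^s\supsetneq V^{s+1}=0,\qquad s\ge2,
\]
be the lower central series, and put $W_k=V^k\cap(V^{k+1})^\perp$. Derivations
preserve each $V^k$, so self-adjoint derivations preserve each $W_k$. If
$v\in W_k$, then $[v,V]\subset V^{k+1}$ is orthogonal to $v$, so $L_v^*v=0$.

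Since $[V^2,V^{s-1}]=[V,V^s]=0$, we have $[W_1,W_{s-1}]=V^s\neq0$. Choose unit
vectors $x\in W_1$ and $y\in W_{s-1}$ maximizing $\lambda=|[x,y]|>0$, and put
$z=[x,y]/\lambda\in V^s$. Then $x\perp y$: this is automatic if $s>2$, and it
follows from maximality if $s=2$. For a self-adjoint derivation $D$ and real
$t$, maximality gives $|e^{tD}z|\le|e^{tD}x|\,|e^{tD}y|$, with equality at
$t=0$. Differentiating,
\begin{equation}\label{eq:add}
 \ip{Dz}{z}=\ip{Dx}{x}+\ip{Dy}{y}.
\end{equation}

The subspace $V^s$ is central, is preserved by derivations, and is orthogonal
to $x$ and $y$. So the proof of \eqref{eq:central}, which did not use
constancy of $H$, applies to both $x$ and $y$. With $D=D_z$, equation
\eqref{eq:add} becomes
\begin{equation}\label{eq:Hz}
 H(z)=R_{x\bar xz\bar z}+R_{y\bar yz\bar z}
     =|L_x^*z|^2+|L_y^*z|^2\ge2\lambda^2,
\end{equation}
where we used $\ip{L_x^*z}{y}=\lambda=-\ip{L_y^*z}{x}$. As $H$ has no zero and
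the unit sphere is connected, $\min H>0$.

Put $b=R_{x\bar xy\bar y}$ and $q=|L_x^*y|^2+|L_y^*x|^2$. Add the equations
\eqref{eq:add} for $D=D_x$ and $D=D_y$, and compare with \eqref{eq:Hz}. This
gives the first of the following identities, and the second is \eqref{eq:B}:
\[
 H(z)=H(x)+H(y)+2b,\qquad R_{y\bar xx\bar y}=b+\lambda^2-q .
\]
For $v=x+ty$ with $|t|=1$ we have $|v|^4=4$ and
$L_v^*v=tL_x^*y+\bar tL_y^*x$. Let $\mu$ be the mean of $H(v)$ over this
circle. Averaging \eqref{eq:H} gives
\[
 4\mu=H(x)+H(y)+2b+2(b+\lambda^2-q)+q .
\]
Therefore, by \eqref{eq:Hz},
\begin{equation}\label{eq:mean}
 4\mu+H(x)+H(y)=2H(z)+2\lambda^2-q\le3H(z).
\end{equation}
It follows that $6\min H\le3\max H$.

\subsection*{Sharpness}
Give $\mathbb{CP}^3=Sp(2)/(U(1)\times Sp(1))$ its standard complex structure
and the normal homogeneous metric. The isotropy representation is
$V=W\oplus\C z$. The group $Sp(1)$ acts on $W\cong\C^2$ in the standard way
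and fixes the unit vector $z$, while $U(1)$ acts on the two summands with
weights $1$ and $2$. Every invariant metric is a rescaling of the
Fubini--Study metric on each summand, so it is Hermitian.

The canonical connection of a normal homogeneous space has totally
skew-symmetric torsion and makes all invariant tensors parallel
\cite[Chapter~X, \S\S2--3]{KN}. So it is the Bismut connection, and the metric
is BTP. Its torsion is nonzero, because the commutators of off-diagonal
matrices in $\mathfrak{sp}(2)$ span $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$,
which is larger than the isotropy algebra. Hence $T\neq0$.

By $U(1)$-invariance, $z$ is central and $[W,W]=\C z$. In the notation above,
$s=2$, $W_1=W$, $q=0$, and $|L_w^*z|=\lambda$ for every unit vector $w\in W$.
Thus $H(z)=2\lambda^2$ by \eqref{eq:Hz}. Since $Sp(1)$ is transitive on the
unit sphere of $W$, the function $H$ is constant there, and \eqref{eq:mean}
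shows that its value is $\lambda^2$. For the same reason $H(\alpha w+\beta z)$
does not depend on the phase of $\alpha$. Averaging \eqref{eq:H} over this
phase and using \eqref{eq:central}, we find for $|\alpha|^2+|\beta|^2=1$ that
\[
 H(\alpha w+\beta z)
 =\lambda^2\bigl(|\alpha|^4+3|\alpha|^2|\beta|^2+2|\beta|^4\bigr)
 =\lambda^2\bigl(1+|\beta|^2\bigr).
\]
So $\min H=\lambda^2$ and $\max H=2\lambda^2$. \qed

\appendix
\section{Derivation of the standard identities}

Lower-case letters denote vectors in $V$, capital letters denote complexified
tangent vectors, and $g$ is extended complex bilinearly.

\subsection*{The Bismut connection}
Define a real endomorphism-valued $1$-form $\theta$ by $\theta_xu=L_xu$ and
$\theta_{\bar x}u=-L_x^*u$. The connection $\nabla^c-\theta$ is Hermitian, and
its torsion $S$ is given by
\[
 S(x,y)=-[x,y],\qquad S(x,\bar y)=\overline{L_x^*y}-L_y^*x .
\]
These formulas show that $g(S(X,Y),Z)$ is totally skew-symmetric, so
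$\nabla^c-\theta=\nabla^b$. If $\nabla^bT=0$, then $\theta$ and $S$ are
$\nabla^b$-parallel.

\subsection*{Identity \eqref{eq:H}}
Since $\theta$ is parallel,
\[
 R^c(X,Y)=R(X,Y)+\theta_X\theta_Y-\theta_Y\theta_X+\theta_{S(X,Y)} .
\]
Put $a=L_x^*x$, so that $S(x,\bar x)=\bar a-a$. Then, on $V$,
\[
 R^c(x,\bar x)=D_x-L_xL_x^*+L_x^*L_x-L_a-L_a^* .
\]
As $L_xx=0$ and $\ip{L_ax}{x}=-\ip{L_xa}{x}=-|a|^2$, we get
$R^c_{x\bar xx\bar x}=R_{x\bar xx\bar x}-|a|^2+2|a|^2$.

\subsection*{Identities \eqref{eq:pair}, \eqref{eq:B} and the Jacobi identity}
Since $S$ is parallel and totally skew-symmetric, the first Bianchi identity
\cite[Chapter~III, Theorem~5.3]{KN} reads
\begin{equation}\label{eq:bianchi}
 \mathfrak S\,g(R(X,Y)Z,U)=\mathfrak S\,g\bigl(S(S(X,Y),Z),U\bigr)
 =\mathfrak S\,g\bigl(S(X,Y),S(Z,U)\bigr),
\end{equation}
where $\mathfrak S$ is the cyclic sum over $X,Y,Z$. The right-hand side is a
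$4$-form $\sigma$. So $R-\frac13\sigma$ is skew in each pair of arguments and
satisfies the torsion-free Bianchi identity. As in Riemannian geometry, it is
then symmetric under exchange of the two pairs. The same is true of $\sigma$,
hence of $R$. This proves \eqref{eq:pair}.

Curvature operators preserve $V$, so $g(R(X,Y)u,v)=0$. By the pair symmetry,
$R(u,v)=0$. Taking $X,Y,Z\in V$ in \eqref{eq:bianchi} therefore gives the
Jacobi identity. Taking $(X,Y,Z,U)=(x,\bar x,y,\bar y)$ gives
\[
 R_{x\bar xy\bar y}-R_{y\bar xx\bar y}
 =g\bigl(S(x,\bar x),S(y,\bar y)\bigr)+g\bigl(S(\bar x,y),S(x,\bar y)\bigr)
  +g\bigl(S(y,x),S(\bar x,\bar y)\bigr).
\]
The three terms on the right are $-2\re\ip{L_x^*x}{L_y^*y}$,
$|L_x^*y|^2+|L_y^*x|^2$ and $-|[x,y]|^2$, respectively. This is \eqref{eq:B}.

\begin{thebibliography}{WZ2}

\bibitem[CZ1]{CZ1} S.~Chen and F.~Zheng, \emph{Bismut torsion parallel metrics
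with constant holomorphic sectional curvature}, arXiv:2405.09110.

\bibitem[CZ2]{CZ2} S.~Chen and F.~Zheng, \emph{Hermitian connections with
parallel torsion and constant holomorphic sectional curvature},
arXiv:2609.33374.

\bibitem[KeN]{KeN} G.~Kempf and L.~Ness, \emph{The length of vectors in
representation spaces}, in: Algebraic Geometry (Copenhagen, 1978), Lecture
Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[KN]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential
Geometry}, Vols.~I and II, Interscience, 1963 and 1969.

\bibitem[LR]{LR} W.~Lin and Y.~Ren, \emph{Torsion algebras of Hermitian
manifolds and rigidity}, arXiv:2608.29916.

\bibitem[Ni]{Ni} L.~Ni, \emph{Holonomy and the Ricci curvature of complex
Hermitian manifolds}, J. Geom. Anal. 35 (2025).

\bibitem[NZ]{NZ} L.~Ni and F.~Zheng, \emph{On Hermitian manifolds whose Chern
connection is Ambrose--Singer}, Trans. Amer. Math. Soc. 376 (2023).

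\bibitem[W]{W} H.~Wang, \emph{Bismut-torsion-parallel Hermitian manifolds with
constant Chern holomorphic sectional curvature}, arXiv:2608.13386.

\bibitem[WZ1]{WZ1} Q.~Wang and F.~Zheng, \emph{Balanced Bismut
torsion-parallel fourfolds with constant holomorphic sectional curvature},
arXiv:2608.00457.

\bibitem[WZ2]{WZ2} Q.~Wang and F.~Zheng, \emph{Balanced Bismut
torsion-parallel manifold with constant holomorphic sectional curvature},
arXiv:2609.26089.

\bibitem[ZZ]{ZZ} Q.~Zhao and F.~Zheng, \emph{Curvature characterization of
Hermitian manifolds with Bismut parallel torsion}, Trans. Amer. Math. Soc.;
arXiv:2407.10497.

\end{thebibliography}

\end{document}
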